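\documentclass[12pt]{aipproc}
\layoutstyle{6x9}

\def\Im{\mathop{\mbox{Im}}}
\def\Re{\mathop{\mbox{Re}}}
\def\eoe{$\varepsilon'/\varepsilon$}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\eq#1{eq.~(\ref{#1})}

\begin{document}

\title{Calculation of \eoe\ in an untuned box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that the physical $K\to\pi\pi$ amplitudes can be extracted from a
periodic box none of whose two-pion levels lies at the kaon mass. Consider the
kaon-to-vacuum amplitude of a weak operator and a scalar probe. As the frame or
the volume is changed, it varies linearly with the two-point function of the
probe, and the slope is the on-shell decay amplitude divided by the form factor
of the probe. Two frames give the weak phases that make up \eoe, and three give
also the moduli and the strong phases. No tuning of the volume, interpolation in
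energy or smearing of spectral densities is involved. The result holds to all
orders in the strong interactions, up to terms exponentially small in the box
size, and contains the Lellouch-L\"uscher formula as a limiting case.
\end{abstract}

\maketitle

\section{Introduction}

The final measurements of NA48 and KTeV~\cite{NA48,KTeV} fix the size of direct
CP violation in neutral kaon decays at
\be
\Re(\varepsilon'/\varepsilon) = (16.6\pm 2.3)\times 10^{-4} .
\ee
The Standard Model prediction is much less precise. It depends on hadronic
matrix elements in which Final State Interactions (FSI) and other
non-factorizable effects are large, and the same effects control the
$\Delta I=1/2$ rule. When Bertolini reviewed the subject~\cite{Bertolini}, they
could be included in full only through models. He singled out the finite-volume
method of Lellouch and L\"uscher (LL)~\cite{LL} as a way to a calculation from
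first principles.

That program has since been carried out. The RBC and UKQCD collaborations
find~\cite{RBC20}
\be
\Re(\varepsilon'/\varepsilon) = 21.7\,(2.6)\,(6.2)\,(5.0)\times 10^{-4} ,
\label{rbc}
\ee
where the errors are statistical, systematic and from isospin breaking. The
chiral approach gives $(14\pm5)\times10^{-4}$~\cite{CGPR}.

The LL method has a built-in limitation: it gives the physical amplitude only if
a two-pion level of the box is degenerate with the kaon. For \eq{rbc} this
required dedicated ensembles with G-parity boundary conditions. The two energies
still differ by $2.2(3)\%$, and the mismatch is carried as a systematic error.
The continuum limit is now being approached on ordinary periodic
ensembles~\cite{RBC23,Tomii}, where the nearest level lies $6\%$ and $11\%$ above
the kaon on the two lattices used so far. The amplitude is then obtained by
linear interpolation between two levels. The error of this step on the finer
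lattice is left open in ref.~\cite{Tomii}.

In this paper I remove the limitation. The central result, \eq{slope}, gives the
amplitude exactly on shell for a generic volume. It improves the relation on
which the first-principles calculations rest. It is not a new numerical value of
\eoe, which would require applying it to lattice data.

\section{Finite volume: an ``on-shell'' problem}

I work in the isospin limit, with the Hamiltonian~\cite{BBL}
\be
{\cal H}_{\Delta S=1} = \frac{G_{\rm F}}{\sqrt2}\,V_{ud}V_{us}^*
\sum_i \left(z_i+\tau\, y_i\right) Q_i \ , \qquad
\tau=-\frac{V_{td}V_{ts}^*}{V_{ud}V_{us}^*} \ .
\ee
In terms of $\xi_I=\Im A_I/\Re A_I$ and $\omega=\Re A_2/\Re A_0$,
\be
\frac{\varepsilon'}{\varepsilon} =
\frac{i\,\omega\, e^{i(\delta_2-\delta_0)}}{\sqrt2\,\varepsilon}\,(\xi_2-\xi_0) \ .
\label{eoe}
\ee

Let $Q$ be the parity-odd part of any renormalized $Q_i$, and fix the isospin
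$I=0$ or $2$. The pion and kaon masses are $m$ and $M$, with $2m<M<4m$. I define
\be
p=\sqrt{M^2/4-m^2} \ , \qquad \rho=\frac{p}{16\pi M} \ .
\ee
By Watson's theorem
\be
\langle (\pi\pi)_I,{\rm out}\,|\,Q\,|K^0\rangle = A\,e^{i\delta} \ ,
\ee
with $A$ real and $\delta$ the S-wave phase shift at energy $M$. The
normalization is the one in which a width reads $\rho A^2/M$, so that $A$ is
$\sqrt2$ times the amplitude of ref.~\cite{RBC20}.

In a periodic box of side $L$ the total momentum is ${\bf P}=2\pi{\bf d}/L$, with
${\bf d}$ an integer vector. At invariant mass $M$ the energy is
$E=\sqrt{M^2+{\bf P}^2}$. The geometry enters through a known angle
$\phi$~\cite{Luscher,RG},
\be
\cot\phi=-\frac{Z}{2\pi^2\gamma q} \ , \qquad
Z=\sum_{\bf r}\frac{1}{{\bf r}^2-q^2} \ , \qquad
q=\frac{pL}{2\pi} \ , \qquad \gamma=\frac{E}{M} \ .
\label{phi}
\ee
The sum is defined by analytic continuation. It runs over the vectors
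${\bf n}-{\bf d}/2$, ${\bf n}$ integer, with the component along ${\bf d}$ divided
by $\gamma$. If only the S-wave interacts, the levels occur where
$h\equiv\phi+\delta$ is a multiple of $\pi$. When one of them sits at $M$ in the
rest frame~\cite{LL},
\be
A^2 = 8\pi\left(\frac{M}{p}\right)^3 p\,\frac{dh}{dp}\ {\cal M}^2 \ ,
\label{LL}
\ee
where ${\cal M}$ is the matrix element of $\int d^3x\,Q$ between unit-normalized
states.

Equation (\ref{LL}) has been extended to moving frames~\cite{KSS,CKY}, to levels
away from the kaon mass~\cite{LMST} and to general operators and
channels~\cite{BH}. In all these versions one learns the amplitude at the energy
of a level. If that energy is not $M$, the weak operator injects energy and the
amplitude is unphysical. It then depends even on the finite part of the
$\bar s\gamma_5 d$ subtraction~\cite{Bernard} needed for the penguin operators.
Methods based on smeared spectral densities~\cite{BulavaHansen,BrunoHansen} reach
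any energy, at the price of a large-volume limit followed by an extrapolation in
the smearing parameter.

The work closest to the present one concerns second-order amplitudes. Christ,
Feng, Martinelli and Sachrajda~\cite{CFMS} showed that the finite-volume
$K_L$--$K_S$ mass difference contains a term proportional to $\cot h$.
Brice\~no et al.~\cite{BDHSB} generalized this to arbitrary currents, frames and
partial waves. There the term is an artifact, to be subtracted once the decay
amplitudes are known. In ref.~\cite{BGHS} the same kind of term is suppressed by
averaging over frames. Equation (\ref{master}) below is a case of these formulae,
which I derive in the form needed here. The new step is to treat the frame
dependence as the signal. It is the unknown infinite-volume part that is
eliminated, and what is left is the decay amplitude.

\section{Beyond Lellouch-L\"uscher}

Let $S$ be a Hermitian Lorentz scalar with the quantum numbers of $(\pi\pi)_I$.
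For $I=0$ one may take $\bar uu+\bar dd$ minus its vacuum expectation value, and
for $I=2$ an isotensor product of two pseudoscalar densities. It is convenient to
build $S$ from fields smoothed by the gradient flow~\cite{flow} over a fixed
distance much smaller than $L$. This preserves Euclidean invariance and removes
the contact divergences in the products $SS$ and $SQ$. In the hadronic theory $S$
is still represented by local scalar vertices~\cite{BarGolterman}. Its form
factor at $s=M^2$ is
\be
\langle (\pi\pi)_I,{\rm out}\,|\,S\,|0\rangle = g\,e^{i\delta} \ ,
\ee
with $g$ real. I only require $g\neq0$.

Consider the Euclidean correlators
\bea
C_\Pi(t) &=& \int d^3x\ e^{-i{\bf P}\cdot{\bf x}}\,
\langle 0|\,{\rm T}\,S(t,{\bf x})\,S(0)\,|0\rangle \ ,\nonumber\\
C_T(t) &=& \int d^3x\ e^{-i{\bf P}\cdot{\bf x}}\,
\langle 0|\,{\rm T}\,S(t,{\bf x})\,Q(0)\,|K({\bf P})\rangle \ ,
\eea
with the kaon normalized relativistically, $\langle K|K\rangle=2EL^3$. At large
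$t$ they behave as $\sum_n b_ne^{-E_nt}$ and $\sum_n c_ne^{-E_nt}$, where
\be
b_n=L^3\,|\langle0|S|n\rangle|^2 \ , \qquad
c_n=L^3\,\langle0|S|n\rangle\langle n|Q|K\rangle \ ,
\ee
and $|n\rangle$ are the unit-normalized levels with momentum ${\bf P}$. Assuming
that no $E_n$ equals $E$, I define
\be
T=\lim_{t_0\to\infty}\left[\int_{-\infty}^{t_0}dt\ e^{Et}\,C_T(t)
+\sum_{E_n<E}\frac{c_n\,e^{(E-E_n)t_0}}{E_n-E}\right] ,
\label{Tdef}
\ee
and likewise $\Pi$, with $C_\Pi$ and $b_n$.

The finite sum cancels the growing exponentials, so that each level contributes
its usual pole $c_n/(E_n-E)$ and the limit is approached exponentially. The lower
end of the integral converges as well. For $C_T$ it involves strange states at
rest, which damp the integrand at least as $e^{-M|t|}$. Hence $T$ and $\Pi$ are
the finite-volume Fourier transforms at the timelike momentum $P=(E,{\bf P})$,
with $P^2=M^2$. In $T$ the probe absorbs the whole four-momentum of the kaon and
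\emph{the weak operator carries none}, whatever the size of the box.

I now compute their dependence on the box. As in refs.~\cite{KSS,BDHSB}, the
argument applies to all orders in a generic Lorentz-invariant theory of the
mesons, and terms exponentially small in $L$ are dropped.

By Poisson's formula a momentum sum can be replaced by an integral unless an
intermediate state goes on shell. A time-ordered graph for $T$ has four kinds of
intermediate state.
\begin{itemize}
\item Before $Q$ and $S$ the state is strange and has momentum $P$. Apart from
the amputated kaon, its invariant mass exceeds $M$.
\item After $S$ and before $Q$ it is strange, while the available energy is zero.
\item After both operators the available energy is again zero, and only the final
vacuum is on shell.
\item After $Q$ and before $S$ it has momentum $P$ and the quantum numbers of
$S$. G-parity excludes one and three pions, and the vacuum has been subtracted.
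Since $M<4m$, only two pions can be on shell.
\end{itemize}
The same conclusion holds for $\Pi$. Both quantities are therefore sums of chains
of two-pion loops, joined by kernels that can be taken in infinite volume.

For one such loop between smooth functions $u$ and $v$ one has~\cite{KSS}
\be
\frac12\left[\frac1{L^3}\sum_{\bf k}-\int\!\frac{d^3k}{(2\pi)^3}\right]
\int\!\frac{dk^0}{2\pi i}\
\frac{u(k)\,v(k)}{(m^2-k^2-i0)\,(m^2-(P-k)^2-i0)} = u\,{\cal F}\,v \ .
\label{loop}
\ee
On the right-hand side $u$ and $v$ are put on shell and expanded in partial waves
in the two-pion rest frame. The matrix ${\cal F}$ is purely kinematical, and its
S-wave entry is
\be
{\cal F}_{00}=-\rho\,(\cot\phi+i) \ .
\ee

Write each loop as its infinite-volume value plus ${\cal F}$, and collect the
terms with the same number of ${\cal F}$'s. Those with none add up to the
infinite-volume amplitudes $\Pi_\infty$ and $T_\infty$. In the other terms, the
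graphs between two consecutive ${\cal F}$'s add up to the on-shell $\pi\pi$
amplitude $W$. The graphs on the side of the absorbing probe add up to
$\langle0|S|\pi\pi,{\rm in}\rangle=ge^{i\delta}$. The graphs at the opposite end
add up to $ge^{i\delta}$ for $\Pi$ and to $Ae^{i\delta}$ for $T$.

The last factor is the \emph{physical} decay amplitude, because the kaon and both
pions are on shell and $Q$ carries no momentum. Like the form factor of $S$, it
is a pure S-wave. It follows that
\be
\Pi=\Pi_\infty+g^2X \ , \qquad T=T_\infty+gA\,X \ , \qquad
X=e^{2i\delta}\left[{\cal F}\,(1-W{\cal F})^{-1}\right]_{00} ,
\label{chain}
\ee
with the same $X$ in both, term by term in the expansion in ${\cal F}$.

Unitarity gives $\Im\Pi_\infty=\rho g^2$ and $\Im T_\infty=\rho gA$, whereas
$\Pi$ is real. Thus $X=-\rho\,(x+i)$ with $x$ real, and
\be
\Pi=\Re\Pi_\infty-\rho\,g^2\,x \ , \qquad
T=\Re T_\infty-\rho\,gA\,x \ .
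\label{master}
\ee

Now $\Pi_\infty$ and $T_\infty$ are Lorentz scalars which depend on the single
vector $P$. They take the same values in every frame, since $P^2=M^2$ in all of
them. Only $x$ depends on ${\bf d}$ and $L$. Eliminating it, I conclude that
\emph{the points $(\Pi,T)$ of all frames and all volumes lie on one straight
line}. For any two of them with $\Pi_1\neq\Pi_2$,
\be
\frac{A}{g}=\frac{T_1-T_2}{\Pi_1-\Pi_2} \ .
\label{slope}
\ee
This relation contains no phase shift and no zeta function. It is not affected by
the mixing of partial waves in the box, which only changes $x$.

The form factor $g$ and the denominator are common to all weak operators. Writing
$\Delta T_i$ for the difference $T_1-T_2$ computed with $Q_i$ in the isospin
channel $I$, one obtains
\be
\xi_I=\frac{\Im\tau\ \sum_i y_i\,\Delta T_i}
{\sum_i\left(z_i+\Re\tau\ y_i\right)\Delta T_i} \ .
\label{xi}
\ee
The weak phases in \eq{eoe} are then ratios of Euclidean correlators on a single
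ensemble, with all FSI included.

The operator $\bar s\gamma_5d$ is a divergence, so it has $A=0$ and, by
\eq{slope}, $\Delta T=0$. The finite part of its subtraction therefore drops out.
The power-divergent part must still be removed, since it would enhance the
exponential and cutoff effects.

The absolute normalization follows from \eq{master}, which gives
$\rho g^2=(\Pi_1-\Pi_2)/(x_2-x_1)$. Hence
\be
A^2=\frac{(T_1-T_2)^2}{\rho\,(\Pi_1-\Pi_2)\,(x_2-x_1)} \ ,
\label{genLL}
\ee
which does not depend on the normalization of $S$.

From here on I neglect the phase shifts with $l\geq2$, as is done in \eq{LL}.
They can be restored by keeping more entries in \eq{chain}. Using
$W_{00}=e^{i\delta}\sin\delta/\rho$ and the identity
$\sin\phi+e^{ih}\sin\delta=e^{i\delta}\sin h$, one finds
\be
x=\cot h \ , \qquad
\Pi_1-\Pi_2=\rho\,g^2\ \frac{\sin(\phi_1-\phi_2)}{\sin h_1\,\sin h_2} \ .
\label{dPi}
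\ee
The phase shift need not be supplied from outside. With a third frame, and the
three angles $\phi_j$ distinct modulo $\pi$, \eq{dPi} gives
\be
r\equiv\frac{\Pi_1-\Pi_2}{\Pi_1-\Pi_3}\
\frac{\sin(\phi_1-\phi_3)}{\sin(\phi_1-\phi_2)}
=\frac{\sin(\phi_3+\delta)}{\sin(\phi_2+\delta)} \ ,
\ee
and therefore
\be
\tan\delta=\frac{r\sin\phi_2-\sin\phi_3}{\cos\phi_3-r\cos\phi_2} \ .
\label{delta}
\ee
Equations (\ref{genLL}) and (\ref{delta}) determine the modulus and the strong
phase of each amplitude at exactly the kaon mass. No derivative of $\delta$ is
required.

As a first check, let a level of the rest frame approach the kaon,
$E_n=M+\eta$. Separating its pole, $T_1=c_n/\eta+\widetilde T$ and
$\Pi_1=b_n/\eta+\widetilde\Pi$, turns \eq{slope} into
\be
\frac Ag=\frac{c_n+\eta\,(\widetilde T-T_2)}{b_n+\eta\,(\widetilde\Pi-\Pi_2)} \ .
\label{detune}
\ee
For $\eta\to0$ one has $x_1\simeq-1/(\eta\,dh/dE)$, and \eq{genLL} becomes
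$A^2=(dh/dE)\,c_n^2/(\rho\,b_n)$. Inserting $c_n^2/b_n=2M{\cal M}^2$ and
$dp/dE=M/(4p)$ reproduces \eq{LL}.

For $\eta\neq0$, \eq{detune} is the exact replacement for the interpolation of
refs.~\cite{RBC23,Tomii}. The additional correlators enter multiplied by $\eta$,
so the precision needed on them is lower when the box is nearly tuned.

A second check comes from chiral perturbation theory. At lowest order the probe
vertex is the constant $g$. The weak vertex is at most quadratic in the pion
momenta, and for $k_1+k_2=P$ it can be written as
$A+\kappa\,(k_1^2+k_2^2-2m^2)$ with constant $\kappa$. Let $J_L(P)$ be the
finite-volume two-pion loop and $G_L$ the pion tadpole. The term in $\kappa$
cancels one propagator, so that
\be
\Pi=g^2J_L(P)+\dots \ , \qquad T=gA\,J_L(P)-g\kappa\,G_L+\dots \ .
\ee
The omitted one-loop terms are further tadpoles, constants, and loops of kaons
and etas. Tadpoles do not depend on the frame. For two frames of one box,
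\eq{slope} therefore holds at this order including the terms of order $e^{-mL}$.
Such corrections to the slope start one order higher in the chiral expansion.

It remains to see whether the differences are large enough to be useful. Equation
(\ref{dPi}) implies
\be
|\Pi_1-\Pi_2|\ \geq\ \Im\Pi_\infty\ |\sin(\phi_1-\phi_2)|
\label{bound}
\ee
for any value of $\delta$. The signal is thus at least a known, purely geometric
fraction of the spectral function.

This fraction vanishes only for exceptional volumes. At fixed masses $\cot\phi$
is a meromorphic function of $q$ near the positive axis. For ${\bf d}=(0,0,1)$ it
has a pole at $q=m/M$, where $q^2=1/(4\gamma^2)$. For ${\bf d}=0$ it is regular
there. The two functions are different, and can agree only at isolated values of
$L$.

In Table~\ref{tab:frames} I give the angles for the lattice parameters of
ref.~\cite{RBC20}, which are shared by the finer periodic ensemble of
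ref.~\cite{Tomii}. They were evaluated by hand from the heat-kernel form of
\eq{phi},
\be
Z\simeq\sum_{\bf r}\frac{e^{\,q^2-{\bf r}^2}}{{\bf r}^2-q^2}
+\gamma\,\pi^{3/2}\sum_{k\geq0}\frac{q^{2k}}{k!\,(k-\frac12)} \ ,
\ee
whose omitted terms are below $10^{-3}$ here.

\begin{table}[t]
\caption{Three frames of a periodic box with $L=32a$, $a^{-1}=1378.4$ MeV,
$m=142.3$ MeV and $M=490.5$ MeV, for which $q^2=0.5447$. The last two columns
give the invariant masses of the free two-pion levels in MeV.}
\label{tab:frames}
\begin{tabular}{@{}lcrrll}
\hline
${\bf d}$ & $\gamma$ & $Z$ & $\phi$ (mod $\pi$) & below $M$ & first above $M$\\
\hline
$(0,0,0)$ & $1$     & $3.1$  & $102^\circ$ & 285      & 612\\
$(0,0,1)$ & $1.142$ & $-4.6$ & $75^\circ$  & 357      & 661\\
$(0,1,1)$ & $1.268$ & $-57$  & $18^\circ$  & 396, 477 & 698\\
\hline
\end{tabular}
\end{table}

The factor $|\sin(\phi_1-\phi_2)|$ in \eq{bound} is $0.46$ for the first and
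second frame, $0.83$ for the second and third, and $0.99$ for the first and
third. No pair is close to degenerate. For the physical phase shift,
$\delta_0<45^\circ$, only one, one and two levels respectively have to be
isolated in \eq{Tdef}. The higher ones are summed by the time integral.

With the first two frames, then, the only levels that must be isolated are ground
states. With the last two, the vacuum does not appear between $Q$ and $S$. With
all three, the collinearity of the points $(\Pi,T)$ tests the calculation
separately for each operator.

\section{Outlook and Conclusions}

The Maiani-Testa obstruction~\cite{MaianiTesta} is usually avoided in kaon decays
by arranging for a finite-volume level to coincide with the kaon. I have shown
that the coincidence is unnecessary. Between the levels, the dependence of a
scalar correlator on the frame is fixed by the physical decay amplitude. Equations
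(\ref{slope}), (\ref{xi}), (\ref{genLL}) and (\ref{delta}) extract it for all ten
operators and both isospin channels. They give \eoe\ and the $\Delta I=1/2$ ratio
on existing periodic ensembles, and they eliminate the errors from energy
mismatch and from interpolation.

Some limits should be stated. The derivation has the same status as the
field-theoretical derivations of the LL formula: it holds to all orders in the
hadronic theory, with exponentially small corrections that I have examined only
at lowest chiral order. Comparing two frames relies on Lorentz invariance, so it
has cutoff effects of its own. These vanish in the continuum limit, and are
absent if two volumes at rest are compared at the same lattice spacing. The
statistical cost, which involves moving kaons and differences of correlators, can
only be assessed by a simulation.

The uncertainties from the lattice spacing, the Wilson coefficients and isospin
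breaking~\cite{ChristLundstrum} are untouched, and at present they are the larger
ones. Reducing the first of them means moving to finer ensembles whose volumes
were not chosen for kaon decays, and it is there that an exact on-shell formula
should be most useful.

\begin{thebibliography}{99}
\bibitem{NA48} J.R. Batley et al., Phys. Lett. B544 (2002) 97.
\bibitem{KTeV} E. Abouzaid et al., Phys. Rev. D83 (2011) 092001.
\bibitem{Bertolini} S. Bertolini, \emph{Calculation of \eoe}, in the proceedings
of Heavy Flavours 9 (2002).
\bibitem{LL} L. Lellouch and M. L\"uscher, Commun. Math. Phys. 219 (2001) 31.
\bibitem{RBC20} R. Abbott et al., Phys. Rev. D102 (2020) 054509.
\bibitem{CGPR} V. Cirigliano, H. Gisbert, A. Pich and A. Rodr\'{\i}guez-S\'anchez,
arXiv:1911.01359.
\bibitem{RBC23} T. Blum et al., Phys. Rev. D108 (2023) 094517.
\bibitem{Tomii} M. Tomii, arXiv:2501.18077.
\bibitem{BBL} G. Buchalla, A.J. Buras and M.E. Lautenbacher, Rev. Mod. Phys. 68
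(1996) 1125.
\bibitem{Luscher} M. L\"uscher, Nucl. Phys. B354 (1991) 531.
\bibitem{RG} K. Rummukainen and S. Gottlieb, Nucl. Phys. B450 (1995) 397.
\bibitem{KSS} C.H. Kim, C.T. Sachrajda and S.R. Sharpe, Nucl. Phys. B727 (2005) 218.
\bibitem{CKY} N.H. Christ, C. Kim and T. Yamazaki, Phys. Rev. D72 (2005) 114506.
\bibitem{LMST} C.-J.D. Lin, G. Martinelli, C.T. Sachrajda and M. Testa,
Nucl. Phys. B619 (2001) 467.
\bibitem{BH} R.A. Brice\~no and M.T. Hansen, Phys. Rev. D92 (2015) 074509.
\bibitem{Bernard} C. Bernard, T. Draper, A. Soni, H.D. Politzer and M.B. Wise,
Phys. Rev. D32 (1985) 2343.
\bibitem{BulavaHansen} J. Bulava and M.T. Hansen, Phys. Rev. D100 (2019) 034521.
\bibitem{BrunoHansen} M. Bruno and M.T. Hansen, JHEP 06 (2021) 043.
\bibitem{CFMS} N.H. Christ, X. Feng, G. Martinelli and C.T. Sachrajda,
Phys. Rev. D91 (2015) 114510.
\bibitem{BDHSB} R.A. Brice\~no, Z. Davoudi, M.T. Hansen, M.R. Schindler and
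A. Baroni, Phys. Rev. D101 (2020) 014509.
\bibitem{BGHS} R.A. Brice\~no, J.V. Guerrero, M.T. Hansen and A.M. Sturzu,
Phys. Rev. D103 (2021) 014506.
\bibitem{flow} M. L\"uscher, JHEP 04 (2013) 123.
\bibitem{BarGolterman} O. B\"ar and M. Golterman, Phys. Rev. D89 (2014) 034505.
\bibitem{MaianiTesta} L. Maiani and M. Testa, Phys. Lett. B245 (1990) 585.
\bibitem{ChristLundstrum} N.H. Christ and E. Lundstrum, arXiv:2606.26336.
\end{thebibliography}

\end{document}
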